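# Morse index theorems for matrix Hill equations with indefinite and degenerate potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Latushkin and Marangell computed the Morse index of a matrix Hill operator from conjugate points on shrinking intervals. Their count is free of signs for positive definite potentials, and in the periodic case it requires V(0) to be invertible. We prove a count without signs for every integrable Hermitian potential and every self-adjoint boundary condition. It uses a moving boundary term, and a Riccati inequality characterizes the terms that work. For the original conjugate points we prove the count for sign-changing potentials, in any dimension. Finally, an exact factorization yields an explicit effective potential that governs the periodic correction term when V(0) is singular.

## 1. Introduction

Let $V$ be a Hermitian $n\times n$ potential on $[-L,L]$, with even and odd parts $V_e$ and $V_o$. For $\theta\in[0,2\pi)$ and $0<s\le L$, let $H_{\theta,s}=d^2/dx^2+V$ on $[-s,s]$, with
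$$y(s)=e^{i\theta}y(-s),\qquad y'(s)=e^{i\theta}y'(-s).$$
Put $H_\theta=H_{\theta,L}$. We write $\operatorname{Mor}$ for the number of positive eigenvalues of an operator or matrix. All dimensions are complex.

Let $M(s)$ be the propagator of $y''+Vy=0$ from $-s$ to $s$, acting on $(y,y')$. The point $s$ is *conjugate* if $e^{i\theta}$ is an eigenvalue of $M(s)$.

### Known results

For real symmetric piecewise continuous $V$, invertible $H_\theta$ and small $s_0$, Jones, Latushkin and Marangell [JLM, Theorem 4.4] proved
$$\operatorname{Mor}H_\theta=c_\theta+\big(\text{signed count of conjugate points in }(s_0,L)\big).\tag{1}$$
The signed count is a Maslov index, and $c_\theta=\operatorname{Mor}H_{\theta,s_0}$ vanishes for $\theta\ne0$. Their theorem has two restrictions.

* The signs are shown to be positive when $V$ is continuous and positive definite. Their crossing lemma needs only $V_e>0$.
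* They obtain $c_0=\operatorname{Mor}V(0)$ when $V$ is continuous at $0$ and $V(0)$ is invertible.

Latushkin, Sukhtayev and Sukhtaiev [LSS] extended (1) to $C^1$ potentials on $\mathbb R^d$, again with $V(0)$ invertible. Their count without signs assumes that $2V+x\cdot\nabla V$ is definite, which forces $V$ to be definite. Howard and Sukhtayev [HS1] treated separated boundary conditions under an analogous invertibility assumption.

General self-adjoint conditions are treated in [D, HJK, HWY]. In particular, Hu, Wu and Yang [HWY] need no nondegeneracy. They express the Morse index through a Maslov index, or as a Dirichlet count plus a triple index. They do not evaluate the contribution of a degenerate initial crossing in terms of $V$.

Two other approaches avoid signs. Renormalized oscillation theory [HS2] counts eigenvalues between two energies, using a forward solution at one energy and a backward solution at the other. The coupled points of Zeidan and Zezza [ZZ] (see also [F]) test whether the index is zero.

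### What is new

1. **Theorem A** gives a count without signs for all $L^1$ potentials and all self-adjoint boundary conditions, with no nondegeneracy assumption. Its hypothesis on the boundary term can always be met, and it is necessary in the sense of part (b). No boundary term is needed for $H_\theta$ when $V_e\ge0$.
2. **Theorem B** gives the count with the original conjugate points for radially nondecreasing potentials of any sign, in every dimension. For even scalar potentials it gives a necessary and sufficient condition for the count to hold at all energies.
3. **Theorem C** computes $c_0$ for singular $V(0)$. The answer is a closed formula for every analytic scalar potential and for a large class of matrix potentials. It is an explicit recursion for every analytic matrix potential.

The tools are classical. They are the comparison of nested forms (Morse, Smale, Uhlenbeck [U]) and Legendre's completion of the square. Our extension map generalizes the constant extension of [ZZ], and our treatment of persistent kernels is analogous to Kratz's proper focal points [K].

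## 2. Results

### 2.1 Setting

From now on $V\in L^1$, and a *solution* is a solution of $y''+Vy=0$ on $[-L,L]$. For $0\le x\le L$ put
$$Y(x)=(y(x),y(-x))\in\mathbb C^{2n},\qquad \mathcal V(x)=V(x)\oplus V(-x),\qquad \mathcal D=\{(v,v):v\in\mathbb C^n\}.$$
Solutions correspond to functions with $Y''+\mathcal VY=0$, $Y(0)\in\mathcal D$ and $Y'(0)\perp\mathcal D$.

Every self-adjoint boundary condition has the form $Y(L)\in X$, $Y'(L)+P_LY(L)\perp X$. Here $X\subset\mathbb C^{2n}$ is a subspace and $P_L$ is a Hermitian operator on $X$ [BK, Theorem 1.4.4]. Let $H=d^2/dx^2+V$ with this condition, and let $\Pi$ be the orthogonal projection onto $X$.

A *boundary path* is an absolutely continuous family $P(s)$, $0\le s\le L$, of Hermitian operators on $X$ with $P(L)=P_L$. Define
$$q_s[Y]=\int_0^s\big(|Y'|^2-\langle\mathcal VY,Y\rangle\big)\,dx+\langle P(s)Y(s),Y(s)\rangle$$
on $\mathcal H_s=\{Y\in H^1(0,s):Y(0)\in\mathcal D,\ Y(s)\in X\}$. For $s=0$ this means $\mathcal H_0=\mathcal D\cap X$ and $q_0[\xi]=\langle P(0)\xi,\xi\rangle$.

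Let $\mu(s)$ be the negative index of $q_s$, let $K_s$ be its kernel, and put $\nu(s)=\dim K_s$. Then $\mu(L)=\operatorname{Mor}H$. For $s>0$, the space $K_s$ consists of the solutions with
$$Y(s)\in X,\qquad Y'(s)+P(s)Y(s)\perp X.\tag{2}$$

A solution is *inert at* $s\in[0,L)$ if $Y\in X$ and $Y'=-PY$ throughout some interval $[s,s+\varepsilon]$. Such solutions form a space $I_s$, and $I_s\subset K_t$ for all $t\ge s$ close to $s$. For $t=s=0$ the inclusion is the injective map $Y\mapsto Y(0)$. Set
$$m(s)=\nu(s)-\dim I_s .$$
The count without signs is the identity
$$\operatorname{Mor}H=\mu(\delta)+\sum_{\delta\le s<L}m(s).\tag{$*_\delta$}$$

### 2.2 Arbitrary potentials

**Theorem A.** *Let $G=\Pi\mathcal V|_X+P^2-P'$.*

*(a) Let $0\le\delta<L$. If $G\ge0$ a.e. on $(\delta,L)$, then $(*_\delta)$ holds. If $G>0$ a.e. there, then also $m=\nu$ on $[\delta,L)$.*

*(b) Let $0<\delta<L$, and suppose that $G\ge0$ fails on a subset of $(\delta,L)$ of positive measure. Then there is a Hermitian $L^1$ potential, equal to $V$ outside $(-\delta,\delta)$, for which the right side of $(*_\delta)$ exceeds the left.*

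For any $V$, the path $P(s)=P_L+\int_s^L(\Pi\mathcal V|_X)_-\,dx$ satisfies $G\ge0$. Here $B_-\ge0$ denotes the negative part of a Hermitian matrix $B$.

For $H_\theta$ we have $X=\{(e^{i\theta}v,v)\}\cong\mathbb C^n$, $P_L=0$ and $\Pi\mathcal V|_X=V_e$. Condition (2) becomes
$$y(s)=e^{i\theta}y(-s),\qquad y'(s)+P(s)y(s)=e^{i\theta}\big(y'(-s)-P(s)y(-s)\big).$$
Hence, for $s>0$,
$$\nu(s)=\dim\ker\big(S(s)M(s)S(s)-e^{i\theta}\big),\qquad S=\begin{pmatrix}I&0\\P&I\end{pmatrix}.$$
The choice $P=0$ gives the conjugate points of [JLM].

**Corollary.** *(i) Let $V\in L^1$ be arbitrary and $P(s)=\int_s^L(1+\|V_e\|)\,dx\cdot I$. Then for every $\theta$,*
$$\operatorname{Mor}H_\theta=\sum_{0<s<L}\dim\ker\big(S(s)M(s)S(s)-e^{i\theta}\big).$$
*If $V_e>-\kappa^2$ with $\kappa>0$, one may instead use $P(s)=\kappa\tanh(\kappa(L-s))\,I$.*

*(ii) If $V_e\ge0$, then $\operatorname{Mor}H_\theta=\sum_{0\le s<L}m(s)$ with $P=0$. Suppose also that no constant $v\ne0$ satisfies $V(x)v=V(-x)v=0$ a.e. on an interval. Then*
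$$\operatorname{Mor}H_\theta=n\,\mathbf 1_{\{\theta=0\}}+\sum_{0<s<L}\dim\ker\big(M(s)-e^{i\theta}\big).$$

*Proof.* Apply $(*_0)$. In (i), $G>0$ and $P(0)>0$, so $\mu(0)=\nu(0)=0$. In (ii), $\mu(0)=0$ and $\nu(0)=n\mathbf 1_{\{\theta=0\}}$. A nonzero inert solution would equal a constant $(e^{i\theta}v,v)\neq0$ on an interval, with $V(\pm x)v=0$ there. ∎

Part (ii) covers every odd potential. By Theorem A(b), its hypothesis $V_e\ge0$ is the weakest that works regardless of how $V$ behaves near the origin.

### 2.3 The original conjugate points

Monotonicity can replace positivity. If $(*_\delta)$ holds for all $\delta>0$, then $\mu$ is nondecreasing on $(0,L]$ and
$$\operatorname{Mor}H=\mu(0+)+\sum_{0<s<L}m(s).\tag{3}$$

**Theorem B.** *Let $P=0$.*

*(a) Let $0\le a\le L$ and $\alpha<2$. Suppose that $x^\alpha\mathcal V(x)$ is nondecreasing on $(0,a)$ and that $\Pi\mathcal V|_X\ge0$ a.e. on $(a,L)$. Then $(*_\delta)$ holds for all $\delta>0$.*

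*(b) Let $\Omega\subset\mathbb R^d$ be a closed parallelepiped containing $0$, and let $V$ be continuous and Hermitian on $\Omega$. Let $\mu(s)$ and $K_s$ be the Morse index and kernel of $\Delta+V$ on $s\Omega$, with Bloch conditions of quasimomentum $\theta\in[0,2\pi)^d$. Let $I_s$ consist of the constants that lie in $K_t$ for some $t>s$.*

*Suppose that, for some $\alpha<2$, the map $t\mapsto t^\alpha V(tx)$ is nondecreasing on $(0,1]$ for each $x\in\Omega\setminus\{0\}$. Then (3) holds with $L=1$. The same is true for $\alpha=2$ if these maps are strictly increasing.*

*For $\theta\ne0$ one has $\mu(0+)=0$. For $\theta=0$ and $\alpha=0$ one has $\mu(0+)=\operatorname{Mor}V(0)+\dim\ker V(0)-\dim I_0$.*

*(c) Let $d=n=1$, let $V$ be even, and let $\lambda_1(s)$ be the largest eigenvalue of $H_{0,s}$. Then $(*_\delta)$ holds for $H_\theta-\lambda$ for all $\delta>0$, all $\theta$ and all $\lambda\in\mathbb R$ if and only if $\lambda_1$ is nondecreasing.*

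The strict case $\alpha=2$ recovers the count of [LSS]. The case $\alpha=0$ allows any sign and is unaffected by subtracting a constant from $V$. With the origin at the minimum, it therefore covers, at every energy, each continuous scalar periodic potential on $\mathbb R$ with one maximum and one minimum per period. It also covers $A_0-B_0\cos2x$ on $[-\pi/2,\pi/2]$ for any Hermitian $A_0$ and any $B_0\ge0$.

### 2.4 The correction term

Now let $\theta=0$ and $P=0$, so that the constant in (1) is $c_0=\mu(s_0)$. Define
$$R(x)=\frac1x\int_0^x tV_o(t)\,dt,\qquad \boxed{W=V_e+R^2},\qquad A(s)=\int_0^sW\,dx .$$
If $V$ is smooth near $0$ with Taylor coefficients $V_j$, then $W$ is smooth and even. For even $k$ its Taylor coefficients are
$$W_k=V_k+\sum_{\substack{i+j=k-2\\ i,j\text{ odd}}}\frac{V_iV_j}{(i+2)(j+2)} .$$
Thus $W_0=V(0)$, $W_2=V_2$ and $W_4=V_4+V_1^2/9$.

**Theorem C.** *(a) Let $V\in L^1$.*

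* *If $W\le0$ a.e. on $(0,s)$, then $\mu(s)=0$.*
* *If $W\ge0$ a.e. on $(0,s)$ and $W>0$ on a subset of positive measure, then $\mu(s)\ge n$, with equality if $s$ is small.*
* *One has $\nu(s)=n$ for all small $s$ if and only if $W=0$ a.e. near $0$.*

*(b) Let $V$ be smooth near $0$, and let $W=O(x^k)$ with $k\ge0$ even. If $\|A(s)^{-1}\|=O(s^{-k-5})$, then for all small $s>0$,*
$$\nu(s)=0,\qquad \mu(s)=\operatorname{Mor}A(s).$$
*In particular, if the first nonzero coefficient $W_k$ is invertible, then $c_0=\operatorname{Mor}W_k$.*

*(c) Let $V$ be analytic near $0$. Then $c_0=\mu(0+)$ exists. If $n=1$, then $c_0=1$ when the first nonzero $W_k$ is positive, and $c_0=0$ otherwise, including when $W\equiv0$.*

*For any $n$, let $E(s)$ be the convergent series given by the recursion (10) below, and write $\det(\lambda-E(s))=\sum_jp_j(s)\lambda^j$. Discard the $p_j$ that vanish identically. Then $c_0$ is the number of sign changes among the first nonzero Taylor coefficients of the remaining $p_j$.*

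For smooth $V$, the result of [JLM] is the case $k=0$ with $W_0$ invertible. Section 7 shows that the exponent in (b) and the analyticity in (c) are needed.

## 3. Three lemmas

**Lemma 1.** *For $s\in[0,L]$ and all $t\in[0,L]$ near $s$,*
$$\mu(t)\ge\mu(s),\qquad \mu(t)+\nu(t)\le\mu(s)+\nu(s).$$
*If $s>0$, there is $c>0$ such that, for $t$ near $s$, $q_t\le-c\|\cdot\|_{H^1}^2$ on a subspace of dimension $\mu(s)$.*

*Proof.* In the space $\{Z\in H^1(0,1):Z(0)\in\mathcal D,\ Z(1)\in X\}$, the constants form $\mathcal H_0$. On their orthogonal complement $\mathcal H'$, the norm $\|Z'\|_{L^2}$ is equivalent to the $H^1$ norm.

For $t>0$ the substitution $Y(x)=\xi+\sqrt t\,Z(x/t)$ identifies $\mathcal H_t$ with $\mathcal H_0\oplus\mathcal H'$. With $\tilde Y=\xi+\sqrt t\,Z$, the form becomes
$$\int_0^1|Z'|^2\,d\tau-\int_0^1\langle t\mathcal V(t\tau)\tilde Y,\tilde Y\rangle\,d\tau+\langle P(t)\tilde Y(1),\tilde Y(1)\rangle .$$
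The map $t\mapsto t\mathcal V(t\,\cdot)$ is continuous from $[0,L]$ to $L^1(0,1)$, with value $0$ at $t=0$. So these forms are norm continuous on $[0,L]$. At $t=0$ the form is $\|Z'\|^2+q_0[\xi]$, which has the index and nullity of $q_0$.

Each form is represented by the identity plus a compact operator. The form at $s$ is therefore uniformly negative on a subspace of dimension $\mu(s)$, and uniformly positive on a subspace of codimension $\mu(s)+\nu(s)$. Both properties persist for $t$ near $s$. ∎

**Lemma 2.** *For $0\le a<b\le L$,*
$$\mu(b)\le\mu(a)+\sum_{a\le s<b}m(s).\tag{4}$$
*Equality holds if, whenever $a\le s<t\le b$, there are $\kappa>0$ and an injective linear map $T:\mathcal H_s\to\mathcal H_t$ such that*

* (T1) $q_t[TY]\le\kappa\,q_s[Y]$ *for all $Y$;*
* (T2) *if $Y\in K_s$ and $TY\in K_t$, then $Y\in I_s$.*

*Proof.* For $t>s$ near $s$ we have $\nu(t)\ge\dim I_s$. Lemma 1 then gives $\mu(t)\le\mu(s)+m(s)$.

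Let $b'$ be the supremum of those $t\in[a,b]$ for which (4) holds with $t$ in place of $b$. By the first inequality of Lemma 1, (4) holds at $b'$. If $b'<b$, the preceding estimate extends it beyond $b'$. Hence $b'=b$.

Now assume (T1) and (T2). Let $N$ be a negative subspace for $q_s$ of dimension $\mu(s)$, and let $C$ be a complement of $I_s$ in $K_s$. Then $q_t\le0$ on $T(N\oplus C)$.

Suppose $Y\in N\oplus C$ and $TY\in K_t$. Then $0\le\kappa q_s[Y]$, so $Y\in C$, and (T2) gives $Y=0$. Thus $T(N\oplus C)$ is a nonpositive subspace that meets $K_t$ trivially. Such a subspace projects injectively into the negative spectral subspace of $q_t$. Therefore $\mu(t)\ge\mu(s)+m(s)$. Summing over arbitrary finite partitions of $[a,b]$ gives the reverse of (4). ∎

The next lemma is a rough-coefficient version of the crossing computation in [JLM]. Compare also the eigenvalue derivative formula of [DH].

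**Lemma 3.** *Let $s_*\in(0,L)$ be a Lebesgue point of $\mathcal V$ and $P'$. Let $Y\in K_{s_*}$, $\xi=Y(s_*)$ and $\eta=Y'(s_*)$. If*
$$\Gamma(\xi,\eta):=|\eta|^2+\langle\mathcal V(s_*)\xi,\xi\rangle-\langle P'(s_*)\xi,\xi\rangle<0,$$
*then $\mu(s)>\mu(s_*)$ for all $s<s_*$ near $s_*$.*

*Proof.* Put $h=s_*-s$. Then
$$Y(s)=\xi-h\eta+o(h),\qquad Y'(s)=\eta+h\mathcal V(s_*)\xi+o(h),\qquad P(s)=P(s_*)-hP'(s_*)+o(h).$$
Let $Y_s(x)=Y(x)+(x/s)(\xi-Y(s))$, which lies in $\mathcal H_s$. Whenever $Z(0)\in\mathcal D$, integration by parts gives
$$\int_0^s\big(\langle Y',Z'\rangle-\langle\mathcal VY,Z\rangle\big)\,dx=\langle Y'(s),Z(s)\rangle .\tag{5}$$
Since $\eta+P(s_*)\xi\perp X$, it follows that
$$q_s[Y_s]=\langle Y'(s),Y(s)\rangle+2\operatorname{Re}\langle Y'(s),\xi-Y(s)\rangle+\langle P(s)\xi,\xi\rangle+O(h^2)=h\Gamma+o(h).$$
Likewise, for $Z\in\mathcal H_s$,
$$q_s(Y_s,Z)=\langle Y'(s)+P(s)\xi,Z(s)\rangle+O(h)\|Z\|_{H^1}=O(h)\|Z\|_{H^1}.$$
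Take $Z$ in the negative subspace of Lemma 1 and $\beta\in\mathbb C$. For small $h$,
$$q_s[Z+\beta Y_s]\le-c\|Z\|_{H^1}^2+Ch|\beta|\,\|Z\|_{H^1}-\tfrac12|\Gamma|h|\beta|^2 .$$
This is negative unless $Z=0$ and $\beta=0$. ∎

## 4. Proof of Theorem A

**(a)** For $\delta\le s<t\le L$ and $Y\in\mathcal H_s$, let $TY$ be the continuous extension of $Y$ that solves $Y'=-PY$ in $X$ on $[s,t]$. On that interval,
$$|Y'|^2=\langle P^2Y,Y\rangle,\qquad \langle PY,Y\rangle'=\langle(P'-2P^2)Y,Y\rangle .$$
Hence
$$q_t[TY]=q_s[Y]-\int_s^t\langle G\,TY,TY\rangle\,dx,$$
which gives (T1). If $TY\in K_t$, then $TY$ is a solution that is inert at $s$. This gives (T2), and Lemma 2 yields $(*_\delta)$.

An inert solution satisfies $-\mathcal VY=Y''=(P^2-P')Y$ a.e. on an interval, so $GY=0$ there. If $G>0$, it vanishes on that interval and hence identically.

**(b)** The plan is to find boundary data with $\Gamma<0$, and then to change $V$ near $0$ so that these data belong to a solution.

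*Choice of $s_*$.* Put $\sigma_\phi=e^{i\phi}I\oplus I$. Call $s$ *separated* if $X$ is invariant under all $\sigma_\phi$ and $P(s)$ commutes with them. An absolutely continuous function has zero derivative a.e. on its zero set. Applying this to the off-diagonal block of $P$, we see that $P'(s)$ commutes with all $\sigma_\phi$ at a.e. separated $s$.

Choose a Lebesgue point $s_*\in(\delta,L)$ of $\mathcal V$ and $P'$, outside this exceptional null set, at which $G(s_*)\not\ge0$. Put
$$\Lambda=\{(\xi,\eta):\xi\in X,\ \eta+P(s_*)\xi\perp X\},\qquad \mathcal O=\{(\xi,\eta)\in\Lambda:\Gamma(\xi,\eta)<0\}.$$
Then $\dim\Lambda=2n$. The set $\mathcal O$ is open in $\Lambda$. It is nonempty because $\Gamma(\xi,-P(s_*)\xi)=\langle G(s_*)\xi,\xi\rangle$.

*Choice of data.* Write $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,\eta_2)$, and take inner products linear in the first slot. On $\Lambda$ the number $\langle\eta,\xi\rangle$ is real, so
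$$j:=\operatorname{Im}\langle\eta_1,\xi_1\rangle=-\operatorname{Im}\langle\eta_2,\xi_2\rangle .$$

*Case 1: $j\not\equiv0$ on $\Lambda$.* Since $j$ is a real polynomial, we can choose $(\xi,\eta)\in\mathcal O$ with $j\ne0$.

*Case 2: $j\equiv0$ on $\Lambda$.* The images $\Lambda_i$ of $\Lambda$ under $(\xi,\eta)\mapsto(\xi_i,\eta_i)$ are then neutral subspaces for a Hermitian form of signature $(n,n)$. So $\dim\Lambda_i\le n$, which forces $\Lambda=\Lambda_1\oplus\Lambda_2$ with $\dim\Lambda_i=n$. Thus $\Lambda$ is invariant under every $\sigma_\phi$. It follows that $s_*$ is separated and that $\mathcal O$ is invariant too. Choose $(\xi,\eta)\in\mathcal O$ with both components $(\xi_i,\eta_i)$ nonzero.

*Gluing.* Solve $Y''+\mathcal VY=0$ on $(0,L]$ with these data at $s_*$. This gives a function $y$ that solves the equation nontrivially on each side of $0$. On both sides $\operatorname{Im}\langle y',y\rangle$ equals the constant $j$.

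The zeros of $y$ are isolated, so pick $\varepsilon\in(0,\delta)$ with $y(\pm\varepsilon)\ne0$. Since $\mathbb C^n\setminus\{0\}$ is connected, there is a smooth nonvanishing $z$ on $[-\varepsilon,\varepsilon]$ with the same values and first derivatives as $y$ at $\pm\varepsilon$. Put
$$u=\rho e^{i\phi}z,\qquad \phi(-\varepsilon)=0,\qquad \phi'=\frac{j\rho^{-2}-\operatorname{Im}\langle z',z\rangle}{|z|^2},\qquad \rho^{-2}=1+\gamma\chi .$$
Here $\chi\ge0$ is a nonzero smooth function supported inside the interval, and $\gamma\ge0$. Then $\operatorname{Im}\langle u',u\rangle=j$ and $\phi'(\pm\varepsilon)=0$.

In Case 1, $\phi(\varepsilon)$ is a nonconstant affine function of $\gamma$. Choose $\gamma$ so that $\phi(\varepsilon)\in2\pi\mathbb Z$. In Case 2, take $\gamma=0$ and multiply $y$ on the right half by $e^{i\phi(\varepsilon)}$. The data at $s_*$ remain in $\mathcal O$. In both cases $u$ joins the two halves in a $C^1$ manner.

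Since $\operatorname{Im}\langle u',u\rangle$ is constant, $\langle u'',u\rangle$ is real. So the matrix
$$\tilde V=\frac{\langle u'',u\rangle}{|u|^4}\,uu^*-\frac{u''u^*+u(u'')^*}{|u|^2}$$
is Hermitian, and $\tilde Vu=-u''$. Replace $V$ by $\tilde V$ on $(-\varepsilon,\varepsilon)$.

For the new potential, Lemma 3 gives $s\in(\delta,s_*)$ with $\mu(s_*)\le\mu(s)-1$. Applying (4) on $[\delta,s]$ and on $[s_*,L]$ gives
$$\mu(L)\le\mu(\delta)-1+\sum_{\delta\le t<L}m(t).\qquad∎$$

## 5. Proof of Theorem B

**(a)** For $0<s<t\le a$, put $\rho=t/s$ and $TY(x)=Y(x/\rho)$. The hypothesis gives $\mathcal V(\rho x)\ge\rho^{-\alpha}\mathcal V(x)$ for $0<x<s$. Changing variables, with $d=1$, we obtain
$$q_t[TY]\le\rho^{d-\alpha}q_s[Y]-\big(\rho^{d-\alpha}-\rho^{d-2}\big)\int|\nabla Y|^2.\tag{6}$$
The coefficient in parentheses is positive because $\alpha<2$. This gives (T1).

If $Y\in K_s$ and $TY\in K_t$, then (6) forces $Y$ to be constant. The solution $TY$ is then constant on $[0,t]$ and agrees with $Y$, so $Y\in I_s$. This is (T2). Now apply Lemma 2 to the part of $[\delta,L]$ below $a$, and Theorem A(a) to the rest.

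**(b)** Let $q_s[y]=\int_{s\Omega}(|\nabla y|^2-\langle Vy,y\rangle)$ on the $H^1$ functions satisfying the Bloch conditions. Let $\mathcal H_0$ be the space of admissible constants, which is $\mathbb C^n$ for $\theta=0$ and $\{0\}$ otherwise. Put $q_0[\xi]=-\langle V(0)\xi,\xi\rangle$.

Substitute $y(x)=\xi+sZ(x/s)$, with $\xi\in\mathcal H_0$ and $Z\perp\mathcal H_0$. The forms $s^{-d}q_s$ become a norm continuous family on $[0,1]$, with value $\int_\Omega|\nabla Z|^2+|\Omega|\,q_0[\xi]$ at $s=0$. So Lemmas 1 and 2 hold with the same proofs. In particular, $\mu(0+)=0$ for $\theta\neq0$.

Inequality (6) holds in dimension $d$ and gives (T1) and (T2) as before. In the strict case $\alpha=2$ we have $q_t[Ty]<\rho^{d-2}q_s[y]$ for $y\ne0$, which gives them directly. This proves (3).

If $\alpha=0$, then $V(x)\ge V(0)$. The map $T\xi=\xi$ then satisfies (T1) and (T2) at $s=0$, with $\kappa=|t\Omega|$. Hence $\mu(0+)=\mu(0)+m(0)$, which is the stated value.

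**(c)** If all the counts hold, then $\mu$ is nondecreasing for $\theta=0$ and every $\lambda$. Since $\mu(s)\ge1$ exactly when $\lambda_1(s)>\lambda$, the function $\lambda_1$ is nondecreasing.

Conversely, suppose that $\lambda_1$ is nondecreasing. The top periodic eigenvalue is simple with a positive eigenfunction $y$. So $y$ is even, and periodicity gives $y'(\pm s)=0$.

Suppose $V(s_*)<\lambda_1(s_*)$ at a Lebesgue point. Lemma 3, applied to $V-\lambda_1(s_*)$, gives $\lambda_1(s)>\lambda_1(s_*)$ for some $s<s_*$, a contradiction. Hence $V\ge\lambda_1$ a.e. on $(0,L)$.

Fix $\lambda$ and let $a=\sup(\{0\}\cup\{s:\lambda_1(s)<\lambda\})$. On $(a,L)$ we have $V-\lambda\ge0$, so Theorem A(a) applies there. On $(0,a)$ we have $\mu=\nu=0$ for every $\theta$. Indeed, for each $y$ in the form domain, $|y|$ is periodic and $\big||y|'\big|\le|y'|$. If $a>0$, Lemma 1 also gives $\mu(a)=0$. Thus $(*_\delta)$ holds for all $\delta>0$. ∎

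## 6. Proof of Theorem C

### 6.1 The factorization

Use the unitary coordinates $Y=(y_e,y_o)$, where $y_{e,o}(x)=(y(x)\pm y(-x))/\sqrt2$. Then $\mathcal D=X=\mathbb C^n\oplus0$. In these coordinates $\mathcal V$ is the first matrix below, and we define the other two:
$$\mathcal V=\begin{pmatrix}V_e&V_o\\V_o&V_e\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}0&R\\R&0\end{pmatrix},\qquad \mathcal E_0=\begin{pmatrix}0&R\\R&-x^{-1}I\end{pmatrix}.$$
Since $R'+R/x=V_o$, direct multiplication gives
$$\mathcal V+\mathcal E_0^2-\mathcal E_0'=W\oplus W.\tag{7}$$
Consequently
$$|Y'|^2-\langle\mathcal VY,Y\rangle=|Y'+\mathcal E_0Y|^2-\langle(W\oplus W)Y,Y\rangle-\langle\mathcal E_0Y,Y\rangle'.$$
For $Y\in\mathcal H_s$, the boundary term vanishes at $s$ because $y_o(s)=0$. It tends to zero at $0$ because $R\to0$ and $|y_o(x)|^2/x\le\int_0^x|y_o'|^2$. We obtain the exact identity
$$q_s[Y]=\int_0^s|Y'+\mathcal E_0Y|^2\,dx-\int_0^s\langle(W\oplus W)Y,Y\rangle\,dx.\tag{8}$$

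With $y_o=xz$, the equation $Y'=-\mathcal E_0Y$ becomes
$$y_e'=-xRz,\qquad z'=-x^{-1}Ry_e.$$
Its coefficients are integrable, since Fubini's theorem gives $\int_0^s\|R\|/x\le\int_0^s\|V_o\|$. Also $y_o'=z-Ry_e$ is bounded. So the solutions of this system with $z(s)=0$ form an $n$-dimensional space $\mathcal N_s\subset\mathcal H_s$. The first integral in (8) vanishes on $\mathcal N_s$, and a nonzero element of $\mathcal N_s$ vanishes nowhere on $(0,s]$.

Lemma 1 at $s=0$ gives $\mu(s)+\nu(s)\le n$ for small $s$. The first two assertions of (a) now follow from (8). If $W=0$ near $0$, then $\mathcal N_s\subset K_s$ for small $s$, so $\nu(s)=n$.

### 6.2 The Riccati equation

Consider a solution with $y(0)=a$ and $y'(0)=b$. Put $\omega=\int_{-s}^s\|V\|$ and $\ell=|a|+s|b|$. For small $s$, the Volterra equation gives
$$y(\pm s)=a\pm sb+O(s\omega\ell),\qquad y'(\pm s)=b+O(\omega\ell).$$
Thus $|Y(s)|$ is comparable to $\ell$, and $Y'(s)=(0,y_o(s)/s)+O(\omega)|Y(s)|$.

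Hence there are $s_1>0$ and matrices $\mathcal E(s)$, $0<s\le s_1$, such that $Y'(s)=-\mathcal E(s)Y(s)$ for all solutions. Moreover
$$U:=\mathcal E-\mathcal E_0\to0\qquad(s\to0).$$
By (5), $\mathcal E$ is Hermitian. The differential equation gives $\mathcal E'=\mathcal V+\mathcal E^2$.

Index the $n\times n$ blocks by $i,j\in\{0,1\}$, and put $E=\mathcal E_{00}=U_{00}$. Decrease $s_1$ so that $q_s$ is positive definite on $\{Y\in\mathcal H_s:Y(s)=0\}$, using Lemma 1 with $X=0$. By (5), the solutions lying in $\mathcal H_s$ form a $q_s$-orthogonal complement of this space. On them $q_s[Y]=-\langle E(s)y_e(s),y_e(s)\rangle$. Therefore
$$\mu(s)=\operatorname{Mor}E(s),\qquad \nu(s)=\dim\ker E(s)\qquad(0<s\le s_1).$$

By (7), $U'=W\oplus W+\mathcal E_0U+U\mathcal E_0+U^2$. Blockwise this reads $U_{ij}'+(i+j)U_{ij}/x=F_{ij}$, so
$$U_{ij}(s)=\int_0^s(x/s)^{i+j}F_{ij}(x)\,dx,\qquad F=W\oplus W+\mathcal BU+U\mathcal B+U^2.\tag{9}$$

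The following criterion requires only $V\in L^1$.

**Lemma 4.** *Fix $s\in(0,s_1]$ and a positive definite $n\times n$ matrix $D$. Put*
$$w=\int_0^s\|D^{-1}WD^{-1}\|\,dx,\qquad r=\int_0^s\|DRD^{-1}\|\,dx,\qquad \epsilon=s\|D\|^2,\qquad \hat A=D^{-1}A(s)D^{-1}.$$
*If $\hat A$ is invertible and $4w(r+\epsilon w)\|\hat A^{-1}\|<1$, then $\nu(s)=0$ and $\mu(s)=\operatorname{Mor}A(s)$.*

*Proof.* Let $D$ act on both blocks, and put $f(x)=\sup_{(0,x]}\|D^{-1}UD^{-1}\|$. The weights in (9) amount to multiplying $F$ on both sides by a contraction. Hence, on $(0,s]$,
$$f\le w+2rf+\epsilon f^2.$$
Since $w\|\hat A^{-1}\|\ge1$, the hypothesis gives $4(r+\epsilon w)<1$. So $f$ never equals $2w$. As $f$ is continuous and $f(0+)=0$, we have $f<2w$.

The $00$ block of (9) now yields
$$\|D^{-1}E(s)D^{-1}-\hat A\|\le4w(r+\epsilon w)<\|\hat A^{-1}\|^{-1}.$$
So $E(s)$ is invertible and has the inertia of $A(s)$. ∎

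### 6.3 Completion of the proof

**(a)** It remains to treat the case in which $\nu(s)=n$ for all small $s$. Then $E\equiv0$ near $0$, so $F_{00}=0$ a.e. there. For a.e. small $x$ this gives
$$\|W\|\le(2\|R\|+\|U\|)\,\|U\|\le\|U\|.$$
The inequality $f\le w+2rf+\epsilon f^2$ holds without the hypothesis of Lemma 4. Take $D=I$ in it. Since $r$ and $f$ tend to zero, it gives $\|U(x)\|\le2\int_0^x\|W\|$ for small $x$. Gronwall's inequality now gives $W=0$ near $0$.

**(b)** Decompose $\mathbb C^n=Z_0\oplus Z_1\oplus Z_2$ orthogonally, with $Z_0=\operatorname{ran}W_k$. Let $Z_1$ and $Z_2$ be the range and kernel of the compression of $W_{k+2}$ to $\ker W_k$. Since $W$ is even, its blocks have the orders
$$W(x)=x^k\begin{pmatrix}O(1)&O(x^2)&O(x^2)\\O(x^2)&O(x^2)&O(x^4)\\O(x^2)&O(x^4)&O(x^4)\end{pmatrix}.$$
Let $D=s^{(k+1)/2+j}$ on $Z_j$. Then $w=O(1)$ and $\epsilon=O(s^2)$. Since $R=O(x^2)$, we also have $r=O(s)$.

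The matrix $\hat A$ is bounded. Its corner on $Z_0\oplus Z_1$ converges to an invertible block diagonal matrix, whose blocks are the compressions of $W_k/(k+1)$ and $W_{k+2}/(k+3)$. The inverse of the Schur complement of this corner is
$$(\hat A^{-1})_{22}=s^{k+5}\big(A(s)^{-1}\big)_{22}=O(1).$$
The block inversion formula gives $\hat A^{-1}=O(1)$, so Lemma 4 applies for small $s$.

If $W_k$ is invertible, then $A(s)=s^{k+1}\big(W_k/(k+1)+o(1)\big)$. This gives the last claim of (b).

**(c)** For $n=1$ the result follows from (a).

In general, $\mathcal E$ is meromorphic at $0$, being a quotient of analytic solution matrices. So $U$ is meromorphic there, and it is analytic because $U\to0$. Write $U=\sum_{l\ge1}U^{(l)}x^l$. Equation (9) becomes
$$(l+i+j)\,U^{(l)}_{ij}=[x^{l-1}]\big(W\oplus W+\mathcal BU+U\mathcal B+U^2\big)_{ij},\qquad E(s)=\sum_{l\ge1}U^{(l)}_{00}s^l,\tag{10}$$
where $[x^{l-1}]$ extracts a Taylor coefficient. The right side of the recursion involves only earlier coefficients of $U$.

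For small $s>0$, each $p_j\not\equiv0$ has the sign of its first nonzero Taylor coefficient. The polynomial $\det(\lambda-E(s))$ has only real roots, so Descartes' rule of signs counts its positive roots exactly. That count is $\operatorname{Mor}E(s)=\mu(s)$. ∎

## 7. Sharpness of Theorem C

**No fixed number of derivatives determines $c_0$.** For $V=3x-x^4$ we have $R=x^2$ and $W=0$. By (8), zero is the top periodic eigenvalue on every interval $[-s,s]$. For $V=3x-x^4\pm x^{2N}$ we have $W=\pm x^{2N}$. So $c_0=1$ for the plus sign and $c_0=0$ for the minus sign, however large $N$ is.

In the next two examples $V$ is even. Then $W=V$, and $E$ solves $E'=V+E^2$ with $E(0)=0$.

**In (b), $k+5$ cannot be replaced by $k+7$.** Take $k=0$ and
$$V=\begin{pmatrix}1&3x^2\\3x^2&5x^4-x^6/2\end{pmatrix}.$$
Then $\det A(s)=-s^8/14$, so $\operatorname{Mor}A(s)=1$ and $\|A(s)^{-1}\|=O(s^{-7})$. However,
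$$E(s)=\begin{pmatrix}s+s^3/3+O(s^5)&s^3+s^5/5+O(s^7)\\s^3+s^5/5+O(s^7)&s^5+s^7/14+O(s^9)\end{pmatrix}.$$
Thus $\det E(s)=s^8/210+O(s^{10})$, and $c_0=2$.

**In (c), analytic cannot be replaced by smooth.** Take $E(x)=e^{-1/x^2}\sin(1/x)$ and $V=E'-E^2$. This potential is smooth and even. The index $\mu(s)$ takes both values $0$ and $1$ arbitrarily close to $0$, so the constant in (1) has no limit as $s_0\to0$.

## References

[BK] G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs*, AMS, 2013.

[D] J. J. Duistermaat, On the Morse index in variational calculus, *Adv. Math.* 21 (1976), 173–195.

[DH] M. Dauge and B. Helffer, Eigenvalues variation I. Neumann problem for Sturm–Liouville operators, *J. Differential Equations* 104 (1993), 243–262.

[F] M. Fenucci, A complete theory of local minimizers for periodic variational problems, arXiv:2610.39811.

[HJK] P. Howard, S. Jung and B. Kwon, The Maslov index and spectral counts for linear Hamiltonian systems on [0,1], *J. Dynam. Differential Equations* 30 (2018), 1703–1729.

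[HS1] P. Howard and A. Sukhtayev, The Maslov and Morse indices for Schrödinger operators on [0,1], arXiv:1603.02648.

[HS2] P. Howard and A. Sukhtayev, Renormalized oscillation theory for linear Hamiltonian systems on [0,1] via the Maslov index, arXiv:1808.08264.

[HWY] X. Hu, L. Wu and R. Yang, Morse index theorem of Lagrangian systems and stability of brake orbit, arXiv:1805.02018.

[JLM] C. K. R. T. Jones, Y. Latushkin and R. Marangell, The Morse and Maslov indices for matrix Hill's equations, *Proc. Sympos. Pure Math.* 87 (2013), 205–233; arXiv:1301.4418.

[K] W. Kratz, Definiteness of quadratic functionals, *Analysis* 23 (2003), 163–183.

[LSS] Y. Latushkin, A. Sukhtayev and S. Sukhtaiev, The Morse and Maslov indices for Schrödinger operators, arXiv:1411.1656.

[U] K. Uhlenbeck, The Morse index theorem in Hilbert space, *J. Differential Geom.* 8 (1973), 555–564.

[ZZ] V. Zeidan and P. Zezza, Coupled points in the calculus of variations and applications to periodic problems, *Trans. Amer. Math. Soc.* 315 (1989), 323–335.
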